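\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\spn}{span}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\medskip}

\begin{document}

\title{All Ramsey sets are P-Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"odl and Sales call a finite configuration $X$ \emph{P-Ramsey} if there are $\mu>0$ and $Y\subseteq\RR^\infty$ such that every finite coloring of $Y$ has a monochromatic congruent copy of $X$, although every finite $Y'\subseteq Y$ has an $X$-free subset of size at least $\mu|Y'|$. They showed that simplices and bricks are P-Ramsey with $\mu=1/4$. We prove that every Ramsey configuration with $k\geq 2$ points is P-Ramsey, and we determine all possible values of $\mu$. For $k\geq 3$ the trivial upper bound $\mu=(k-1)/k$ is attained, while for $k=2$ exactly the values $\mu<1/2$ occur. This answers two of their questions.
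\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\RR^\infty$ be the space of real sequences with finitely many nonzero terms, with the Euclidean inner product. A \emph{configuration} is a subset of $\RR^\infty$, and a \emph{copy} of a configuration is an isometric image of it. The notation
\[
Y\rightarrow (X)_r
\]
means that however $Y$ is colored with $r$ colors, some copy of $X$ in $Y$ is monochromatic. A finite configuration $X$ is \emph{Ramsey} if $\RR^\infty\rightarrow (X)_r$ for all $r$.

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} proved that bricks are Ramsey and that every Ramsey set lies on a sphere. Frankl and R\"odl \cite{FR} proved that simplices are Ramsey, and K\v{r}\'{\i}\v{z} \cite{K} did so for regular polygons. Recently P\'alv\"olgyi \cite{P} found a spherical set that is not Ramsey, and an algebraic classification of Ramsey sets was given in the preprint \cite{OAI}. Of these results we will use only that Ramsey sets are spherical.

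The proof in \cite{FR} yields finite configurations all of whose dense subsets contain a given simplex. Motivated by a problem of Pisier, R\"odl and Sales \cite{RS} looked for configurations that are Ramsey for $X$ while having no such density property anywhere.

\begin{definition}[\cite{RS}]\label{def:P}
A finite configuration $X$ is \emph{P-Ramsey with constant $\mu>0$} if there is a configuration $Y$ such that
\begin{enumerate}[label=(\roman*)]
\item $Y\rightarrow (X)_r$ for all $r\geq1$;
\item every finite $Y'\subseteq Y$ has a subset of size at least $\mu|Y'|$ containing no copy of $X$.
\end{enumerate}
\end{definition}

The main results of \cite{RS} say that simplices and bricks are P-Ramsey with constant $1/4$. That paper leaves open whether all Ramsey sets are P-Ramsey, and it asks specifically about regular polygons and about the largest constant for a simplex. If $|X|=k$, then taking $Y'$ to be a copy of $X$ shows that $\mu\leq (k-1)/k$. We settle these problems.

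\begin{theorem}\label{thm:main}
Let $X$ be a Ramsey configuration with $k\geq2$ points and let $\mu>0$.
\begin{enumerate}[label=(\alph*)]
\item If $k\geq3$, then $X$ is P-Ramsey with constant $\mu$ if and only if $\mu\leq\frac{k-1}{k}$.
\item If $k=2$, then $X$ is P-Ramsey with constant $\mu$ if and only if $\mu<\frac12$.
\end{enumerate}
\end{theorem}

In particular, regular polygons are P-Ramsey, and the largest constant for a simplex of dimension $d\geq2$ is $d/(d+1)$. Part (a) comes from a finite statement in which the number of colors is fixed.

\begin{theorem}\label{thm:finite}
Let $X$ consist of $k\geq3$ points, no three of them collinear, and suppose that $\RR^\infty\rightarrow(X)_r$. Then there is a finite configuration $Y$ with $Y\rightarrow(X)_r$ such that every $Y'\subseteq Y$ has an $X$-free subset of size at least $\frac{k-1}{k}|Y'|$.
\end{theorem}

For $\mu<(k-1)/k$, analogous theorems were proved by Ne\v{s}et\v{r}il, R\"odl and Sales \cite{NRS} for abstract hypergraphs, and by Reiher, R\"odl and Sales \cite{RRS} for combinatorial lines, arithmetic progressions and homothetic copies. In the latter results the scale of the monochromatic copy is not prescribed. The boundary value for abstract hypergraphs is the subject of recent work of Bitonti, Illingworth, Noohi and Tan \cite{BINT}. We claim no novelty for that abstract consequence of Theorem \ref{thm:finite}, and we do not use \cite{BINT}. The geometric problem has additional constraints: the copies of $X$ must satisfy the affine dependencies of $X$, and any $k$ points at the right distances form a copy whether we want it or not.

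Our construction combines Zykov's way of raising the chromatic number \cite{Z} with the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. As in \cite{RRS}, the amalgamations are made along sparse systems of combinatorial lines. The exact constant comes from a theorem of Stehl\'{\i}k \cite{S} on critical hypergraphs.

Section \ref{sec:segments} treats segments. In Section \ref{sec:towers} we describe a class of hypergraphs satisfying (ii) with the optimal constant, and in Section \ref{sec:flexible} we develop the geometric tools for realizing them. Theorems \ref{thm:finite} and \ref{thm:main}(a) are proved in Section \ref{sec:proof}.

\section{Segments}\label{sec:segments}

We first note that it is enough to handle one value of $r$ at a time.

\begin{lemma}\label{lem:union}
Suppose that for every $r$ there is a finite configuration $Y_r$ which satisfies $Y_r\rightarrow(X)_r$ and condition (ii) of Definition \ref{def:P}. Then $X$ is P-Ramsey with constant $\mu$.
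\end{lemma}

\begin{proof}
Translate the sets $Y_r$ so that the distance between any two of them exceeds the diameter of $X$, and let $Y$ be their union. Every copy of $X$ in $Y$ lies in a single $Y_r$, so (i) and (ii) hold for $Y$.
\end{proof}

The case $k=2$ follows from standard properties of Kneser graphs.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $X$ be a segment of length $a$. Given $\mu<1/2$ and $r$, choose $m$ with $m/(2m+r)\geq\mu$. Let $Y_r$ consist of the characteristic vectors of the $m$-subsets of $[2m+r]$, multiplied by $a/\sqrt{2m}$. Two of these points are at distance $a$ exactly when the sets are disjoint. By Lov\'asz's theorem \cite{L} the disjointness graph has chromatic number $r+2$, so $Y_r\rightarrow(X)_r$. In any family of $m$-subsets, some element of $[2m+r]$ lies in at least a $\mu$-fraction of the members, and these members give an $X$-free set. Now apply Lemma \ref{lem:union}.

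Conversely, if $Y\rightarrow(X)_2$, then the graph of pairs at distance $a$ in $Y$ has an odd cycle. Its vertex set violates (ii) whenever $\mu\geq1/2$.
\end{proof}

\section{Towers}\label{sec:towers}

From now on $k\geq3$. A \emph{transversal} of a hypergraph $H$ is a set of vertices meeting all edges, and $\tau(H)$ is the least size of a transversal. We call a $k$-uniform hypergraph $H$ \emph{thin} if
\[
\tau(H[U])\leq |U|/k\qquad\text{for every }U\subseteq V(H).
\]
Thus the last condition in Theorem \ref{thm:finite} says that the copies of $X$ in $Y$ form a thin hypergraph.

In a rooted forest, a vertex is not counted among its own ancestors or descendants, and two vertices are \emph{siblings} if they have the same set of ancestors. Fix an integer $D\geq3$.

\begin{definition}\label{def:tower}
A \emph{tower} is a finite $k$-uniform hypergraph whose vertex set is partitioned into a set of \emph{nodes} and nonempty \emph{blocks}. The nodes form a rooted forest in which every node has at most $D$ ancestors, and the following conditions hold.
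\begin{enumerate}[label=(T\arabic*)]
\item Every block induces a thin hypergraph.
\item Every edge not contained in a block is a \emph{link}: it consists of a node (its \emph{foot}), an ancestor of that node (its \emph{terminal}), and one vertex from each of $k-2$ distinct blocks.
\item All links meeting a given block have the same terminal, and their feet are siblings.
\item Form the \emph{incidence graph} on the nodes and blocks by joining, for each link, its foot to each of the $k-2$ blocks it meets. This graph has no multiple edges and no cycles of length at most $2(k-1)D$.
\end{enumerate}
\end{definition}

The goal of this section is the following result.

\begin{proposition}\label{prop:tower}
Every tower is thin.
\end{proposition}

We need Stehl\'{\i}k's generalization of a theorem of Gallai. It applies to hypergraphs that need not be uniform.

\begin{theorem}[\cite{S}]\label{thm:stehlik}
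If $H$ is a connected hypergraph and the deletion of any edge decreases $\tau(H)$, then $H$ has at least $2\tau(H)-1$ edges.
\end{theorem}

\begin{lemma}\label{lem:forest}
If the incidence graph of a tower $H$ is a forest, then $k\tau(H)\leq|V(H)|$.
\end{lemma}

\begin{proof}
Call a block \emph{full} if its size is divisible by $k$. Give weight $k$ to the full blocks and weight $1$ to the other blocks and to the nodes. Let $H'$ be the hypergraph whose edges are the links and the full blocks, and let $T'$ be a minimum transversal of $H'$. As $T'$ meets every full block, (T1) shows that in each block $B$ the edges missed by $T'$ can be met by $(|B|-\operatorname{weight}(B))/k$ further vertices. It therefore suffices to prove that $k\tau(H')$ is at most the total weight.

Delete edges from $H'$ as long as $\tau$ does not change, and discard isolated vertices. Every component $C$ of the resulting hypergraph satisfies the hypothesis of Theorem \ref{thm:stehlik}. By (T3), no block meets two components. So it is enough to show that the nodes and blocks meeting $C$ have total weight at least $k\tau(C)$. This is clear if $C$ is a single full block. Otherwise, suppose that $C$ consists of $f$ full blocks and $m\geq1$ links, and that these links have $t$ distinct terminals. Then
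\begin{equation}\label{eq:two}
t+f\geq\tau(C)\qquad\text{and}\qquad m+f\geq2\tau(C)-1.
\end{equation}

Consider the forest $F$ whose vertices are the nodes and blocks meeting $C$, and whose edges are the $(k-2)m$ incidences contributed by the links of $C$. We claim that $F$ has at least $t+1$ components. Call a class of siblings \emph{active} if it meets $C$. All nodes in one component of $F$ are siblings, so it suffices to find $t+1$ active classes. For each terminal $b$ there is an active class consisting of descendants of $b$. Choose one of least depth. If distinct terminals $b,b'$ received the same class, then one of them, say $b$, would be an ancestor of the other, and the class of $b'$ would be a better choice for $b$. Moreover, an active class of least depth overall is never chosen, since the class of each terminal is active. This proves the claim.

Hence $F$ has at least $(k-2)m+t+1$ vertices. By \eqref{eq:two}, their total weight is at least
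\begin{align*}
(k-2)m+t+1+(k-1)f&=(k-2)(m+f)+(t+f)+1\\
&\geq k\tau(C)+(k-3)(\tau(C)-1)\geq k\tau(C).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
An induced subhypergraph of a tower is again a tower, with the inherited ancestor relation. So suppose that $H$ is a tower with $k\tau(H)>|V(H)|$ and with as few vertices as possible. By Lemma \ref{lem:forest}, its incidence graph has a cycle. By (T3) and (T4), this cycle contains a set $N$ of more than $(k-1)D$ siblings. Let $Z$ be their common set of ancestors, so that $1\leq|Z|\leq D$.

For $v\in N$, let $U_v$ consist of $v$, its descendants, and all blocks met by links whose foot is a descendant of $v$. By (T3) the sets $U_v$ are disjoint. An edge that meets $U_v$ without being contained in it is a link whose terminal is in $Z$ and whose foot is $v$ or a descendant of $v$. By minimality, $k\tau(H[U_v])\leq|U_v|$.

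Suppose first that this inequality is strict for all $v\in N$. Take $Z$, a minimum transversal of each $H[U_v]$, and a minimum transversal of the hypergraph induced on the set $U'$ of remaining vertices. Their union is a transversal of $H$, whence
\[
k\tau(H)\leq k|Z|+\sum_{v\in N}(|U_v|-1)+|U'|\leq|V(H)|.
\]
This is a contradiction.

Thus $k\tau(H[U_v])=|U_v|$ for some $v\in N$. We define a new tower on $U_v\cup\{z,y_1,\dots,y_{k-2}\}$, where $z$ is a new root with child $v$ and the $y_i$ are one-point blocks. It has the following edges:
\begin{itemize}
\item the edges of $H[U_v]$;
\item the links of $H$ whose foot is a descendant of $v$ and whose terminal is in $Z$, with the terminal replaced by $z$;
\item the link $\{v,y_1,\dots,y_{k-2},z\}$.
\end{itemize}
This tower has $|U_v|+k-1<|V(H)|$ vertices, so it has a transversal $T$ of size at most $\lfloor(|U_v|+k-1)/k\rfloor=\tau(H[U_v])$. Since $T\cap U_v$ is a transversal of $H[U_v]$, we have $T\subseteq U_v$, and the last link forces $v\in T$. Consequently $T$ meets every edge of $H$ that meets $U_v$. Adding a minimum transversal of $H-U_v$ gives $k\tau(H)\leq|V(H)|$, again a contradiction.
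\end{proof}

\section{Flexible graphs}\label{sec:flexible}

In this section we fix a $k$-point configuration $X$ and a finite set $W\subseteq\RR^\infty$ whose affine hull does not contain the origin. In particular, any two distinct points of $W$ are linearly independent. Isometries are linear, and we use freely that an isometry between finite-dimensional subspaces extends to $\RR^\infty$.

\begin{definition}
A \emph{$W$-graph} is a finite graph $\Gamma$ with a map $\pi\colon V(\Gamma)\to W$ that sends adjacent vertices to distinct points. Let $H(\Gamma)$ be the hypergraph on $V(\Gamma)$ whose edges are the $k$-cliques $K$ for which $\pi(K)$ is a copy of $X$. A \emph{realization} of $\Gamma$ is a map $q\colon V(\Gamma)\to\RR^\infty$ such that
\begin{equation}\label{eq:real}
\langle q(u),q(w)\rangle=\langle\pi(u),\pi(w)\rangle
\end{equation}
whenever $u$ and $w$ are equal or adjacent. We say that $q$ \emph{loosens} the pair $\{u,w\}$ if \eqref{eq:real} fails. The $W$-graph is \emph{flexible} if every pair of distinct nonadjacent vertices is loosened by some realization.
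\end{definition}

The map $\pi$ itself is a realization. Given realizations $q_1,\dots,q_m$ and positive weights $t_i$ with sum $1$, the orthogonal sum $\bigoplus_i\sqrt{t_i}\,q_i$ is a realization, which we call their \emph{average}. Its inner products are the weighted averages of those of the $q_i$. A linear relation that holds in the average holds in every $q_i$.

\begin{lemma}\label{lem:generic}
A flexible $W$-graph $\Gamma$ has an injective realization in which the copies of $X$ are exactly the images of the edges of $H(\Gamma)$.
\end{lemma}

\begin{proof}
Average $\pi$ with one loosening realization for each nonadjacent pair. The squared distance of each such pair is a nonconstant affine function of the weights. For generic weights the distance is therefore neither $0$ nor a distance occurring in $X$. Adjacent pairs keep their nonzero distance under $\pi$.
\end{proof}

Let $\partial\subseteq K\subseteq V(\Gamma)$, and suppose that the vertices of $K\setminus\partial$ have all their neighbors in $K$. If $q$ is a realization and $\theta$ is an isometry fixing $q(\partial)$ pointwise, then replacing $q$ by $\theta q$ on $K$ gives another realization. We call this \emph{turning $K$ about $\partial$}. We may choose $\theta$ so that the components of the vectors of $K$ orthogonal to $\spn q(\partial)$ become orthogonal to all vectors of $V(\Gamma)\setminus K$. We then say that $K$ is turned \emph{into new directions}.

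\begin{lemma}\label{lem:turn}
In this situation, let $u\in K\setminus\partial$ and $w\notin K$ satisfy $q(u),q(w)\notin\spn q(\partial)$. Then an arbitrarily small turn of $K$ about $\partial$ produces a realization that loosens $\{u,w\}$.
\end{lemma}

\begin{proof}
Let $u',w'\neq0$ be the components of $q(u),q(w)$ orthogonal to $\spn q(\partial)$. Rotate in a plane that is orthogonal to $q(\partial)$ and contains $u'$ and $w'$. The inner product of the pair is then a nonconstant trigonometric polynomial in the angle.
\end{proof}

We now adapt the pictures of the partite construction to this setting.

\begin{definition}\label{def:picture}
A \emph{picture} is a $W$-graph $P$ with pairwise disjoint vertex sets $Z$ and $V_x$ ($x\in\Sigma$), and with \emph{reference vectors} $\sigma(z)$ ($z\in Z$) and $\sigma(x)$ ($x\in\Sigma$). The sets $V_x$, called \emph{classes}, are nonempty, and $\pi$ is constant on each of them. Put $L=\spn\sigma(Z)$. A realization $q$ is \emph{normal} if $q=\sigma$ on $Z$ and $q(u)-\sigma(x)\perp L$ for all $x\in\Sigma$ and $u\in V_x$. We require the following.
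\begin{enumerate}[label=(P\arabic*)]
\item Any one or two of the vectors $\sigma(x)$, $x\in\Sigma$, are linearly independent modulo $L$.
\item Some normal realization $q_0$ maps each class $V_x$ to $\sigma(x)$, and maps every vertex outside $Z$ and the classes to a vector outside $L+\spn\sigma(\Sigma)$.
\item Every nonadjacent pair not contained in $Z$ is loosened by a normal realization.
\end{enumerate}
\end{definition}

An average of normal realizations becomes normal after applying an isometry, and we always normalize it in this way.

Recall that a \emph{combinatorial line} in $\Lambda^n$ is a map $\eta\colon\Lambda\to\Lambda^n$ such that $\eta(\lambda)_i=\lambda$ for all $i$ in a nonempty set of \emph{moving} coordinates, while in every other coordinate $\eta(\lambda)_i$ is a fixed letter $\eta_i$. We identify a line with its image.

Let $P$ be a picture and let $I=V_x$ be a class with $\pi(I)=\{g\}$. Suppose that all vertices of $I$ have the same unique neighbor $b$ in $Z$. Let $B$ be a flexible $W$-graph, and let $A$ be the set of its vertices with image $g$. We call these vertices \emph{marked} and assume that $|A|\geq2$. Finally, let $\cL$ be a nonempty family of lines in $\Lambda^n$, where $\Lambda=I\times A$. The \emph{amalgam} $P'$ is obtained as follows.
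\begin{itemize}
\item For each $\omega\in\Lambda^n$ take a \emph{block} $B_\omega$ isomorphic to $B$, and join its marked vertices to $b$.
\item For each $\eta\in\cL$ and $h\in A$ take a \emph{sheet} $P_{\eta,h}$ isomorphic to $P$. All sheets share $Z$, and the vertex $u\in I$ of $P_{\eta,h}$ is identified with the vertex $h$ of $B_{\eta(u,h)}$. There are no other identifications.
\end{itemize}
The class of $x$ in $P'$ consists of the marked vertices of all blocks. Every other class is the union of the corresponding classes of the sheets. The reference vectors are unchanged.

\begin{lemma}\label{lem:amalgam}
The amalgam $P'$ is a picture.
\end{lemma}

\begin{proof}
Let $\cO$ be the group of isometries fixing $L$ pointwise. Call a vector $y$ \emph{admissible} if $\|y\|=\|g\|$ and $y-\sigma(x)\perp L$, that is, if $y=\theta\sigma(x)$ for some $\theta\in\cO$. To define a normal realization of $P'$ it suffices to give normal realizations of the sheets and realizations of the blocks that agree on common vertices and are admissible on marked vertices. We \emph{place a sheet at $y$} by realizing it as $\theta q_0$, with $\theta$ as above. We \emph{place a block at $y$} by realizing it as an isometric image of $\pi$ that sends the marked vertices to $y$. We will use three kinds of normal realizations of $P'$.

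\smallskip
\noindent\emph{Constant realizations.} For admissible $y$, let $p_y$ place all sheets and blocks at $y$. Take $y=\sigma(x)$ and $\theta=\mathrm{id}$, and turn every block about its marked vertices into new directions. Since distinct points of $W$ are linearly independent, the resulting realization $q_0'$ satisfies (P2). As (P1) is unchanged, only (P3) remains to be proved.

\smallskip
\noindent\emph{Block realizations.} Let $p$ be a realization of $B$. Write $\sigma(x)=\ell+d$ with $\ell\in L$ and $0\neq d\perp L$. For small $t>0$ there is $\alpha\in(0,1)$ with $\|\ell+\alpha d\|^2=(1-t)\|g\|^2$. Position the average $\sqrt{1-t}\,\pi\oplus\sqrt t\,p$ so that the first summand sends $A$ to $\ell+\alpha d$, and the second summand is orthogonal to the first and to $L$. This realization $\hat p$ of $B$ is admissible on $A$ and loosens the same pairs as $p$. Use it on every block, and place each sheet $P_{\eta,h}$ at $\hat p(h)$. We denote the resulting realization of $P'$ by $\hat p$ as well.

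\smallskip
\noindent\emph{Coordinate realizations.} Let $q$ be a normal realization of $P$. Choose $\theta_h\in\cO$, for $h\in A$, so that the components of the sets $\theta_hq(P)$ orthogonal to $L$ lie in mutually orthogonal subspaces. For a letter $\lambda=(u,h)$ put $y(\lambda)=\theta_hq(u)$. For $i\in[n]$ define $q^{(i)}$ as follows. Place each block $B_\omega$ at $y(\omega_i)$. Realize $P_{\eta,h}$ by $\theta_hq$ if $i$ is a moving coordinate of $\eta$, and place it at $y(\eta_i)$ otherwise. These choices agree on common vertices.

\smallskip
A nonadjacent pair that lies in a block is loosened by a suitable $\hat p$. A nonadjacent pair that lies in a sheet $P_{\eta,h}$, but not in $Z$, is loosened by $q^{(i)}$, where $q$ is given by (P3) for $P$ and $i$ is moving for $\eta$.

The vertices of $I$ are pairwise nonadjacent. By (P3) and averaging, we may fix for the rest of the proof a normal realization $q$ of $P$ that is injective on $I$. Then $\lambda\mapsto y(\lambda)$ is injective on $\Lambda$. Two marked vertices in distinct blocks $B_\omega,B_{\omega'}$ are therefore sent to distinct vectors by $q^{(i)}$ if $\omega_i\neq\omega'_i$, so this pair is loosened. For a marked vertex and a vertex $z\in Z\setminus\{b\}$, every normal realization gives the inner product $\langle\sigma(x),\sigma(z)\rangle$. By (P3) for $P$, it differs from $\langle g,\pi(z)\rangle$.

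Call the sheets and blocks \emph{parts}. The \emph{boundary} $\partial K$ of a part $K$ consists of its marked vertices, together with $Z$ if $K$ is a sheet. The other vertices of $K$ are \emph{interior}. Turning a part about its boundary preserves normality. Each remaining pair consists of an interior vertex of some part $K$ and a vertex outside $K$. By averaging and Lemma \ref{lem:turn}, such pairs are handled by the next claim.

\begin{claim}
For every part $K$ and every vertex $w\notin\partial K$, there is a normal realization of $P'$ in which $w$ is not in the span of $\partial K$.
\end{claim}

By (P1) and (P2), under $q_0'$ no interior vertex of a part lies in the span of the boundary of that part. Turning the parts into new directions thus proves the claim when $w$ is an interior vertex of any part. If $w\in Z$, then $K$ is a block, and $q_0'$ works because $\sigma(x)\notin L$.

So let $w$ be the marked vertex $h'$ of $B_\omega$. It suffices to find two normal realizations that agree on $\partial K$ and differ at $w$, since their average is then as required. If $K=B_{\omega'}$, choose $i$ with $\omega_i\neq\omega'_i$ and take $q^{(i)}$ and $p_{y(\omega'_i)}$. If $K=P_{\eta,h}$, there are four cases.
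\begin{enumerate}
\item If $h'\neq h$, then by flexibility $B$ has a realization $p$ with $p(h)\neq p(h')$. Take $\hat p$ and $p_{\hat p(h)}$.
\item If $\omega_i\neq\eta_i$ for a nonmoving coordinate $i$, take $q^{(i)}$ and $p_{y(\eta_i)}$.
\item If $\omega_i\neq\omega_j$ for two moving coordinates $i,j$, take $q^{(i)}$ and $q^{(j)}$.
\item Otherwise $h'=h$ and $\omega=\eta(u,h'')$ for some letter $(u,h'')$, where $h''\neq h$ because $w\notin\partial K$. For a moving coordinate $i$, the vector $q^{(i)}(w)=\theta_{h''}q(u)$ lies outside $L+\spn\theta_hq(I)$, which is the span of $q^{(i)}(\partial K)$.
\end{enumerate}
This proves the claim and the lemma.
\end{proof}

The families $\cL$ will come from R\"odl's sparse form of the Hales--Jewett theorem. Cycles in hypergraphs are understood in the sense of Berge.

\begin{theorem}[\cite{R}]\label{thm:sparse}
For every finite alphabet $\Lambda$ with $|\Lambda|\geq2$ and all positive integers $s$ and $m$, there are $n$ and a family $\cL$ of combinatorial lines in $\Lambda^n$ such that $\cL$ has no cycle of length at most $m$, and every $s$-coloring of $\Lambda^n$ has a monochromatic line in $\cL$.
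\end{theorem}

\section{Ramsey sets are P-Ramsey}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $X=\{x_1,\dots,x_k\}$ and $\rho=\|x_1-x_k\|$. The argument has five steps.

\step{1}{We choose the set $W$.}

We want a finite set $W$ and a family of \emph{base tuples} $(g_1,\dots,g_k)\in W^k$, each satisfying $\|g_i-g_j\|=\|x_i-x_j\|$ for all $i,j$, with the following properties. We call $\{g_1,g_k\}$ the \emph{end pair} of the tuple.
\begin{enumerate}[label=(W\arabic*)]
\item Every $r$-coloring of $W$ has a monochromatic base tuple.
\item No copy of $X$ in $W$ has only end pairs as its two-element subsets.
\end{enumerate}
If $X$ is not a regular simplex, then (W2) is automatic. By compactness there is a finite $W$ with $W\rightarrow(X)_r$, and we take one base tuple for each copy of $X$. If $X$ is a regular simplex, take a $k$-uniform hypergraph with chromatic number greater than $r$ and no cycles of length at most $3$, for instance from Theorem \ref{thm:sparse}. Place its vertices at mutual distance $\rho$, and take one base tuple for each edge. The end pairs then form no triangle.

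Put $D=r|W|$. Translating $W$ by a long vector orthogonal to it, we arrange two more properties.
\begin{enumerate}[label=(W\arabic*),start=3]
\item The origin is not in the affine hull of $W$. Since no three points of $X$ are collinear, any three points of a base tuple are linearly independent.
\item There is $\rho'>0$, not a distance in $W$, with the following property. For any $s\leq D+1$, any $g^1,\dots,g^s\in W$ (repetitions allowed) and any $d_{ij}\in\{\rho,\rho'\}$, $i<j$, there are $s$ linearly independent vectors with norms $\|g^i\|$ and mutual distances $d_{ij}$.
\end{enumerate}
To see (W4), write $\|g^i\|^2=R^2+w_i$, where $R$ is the length of the translation and the $w_i$ are bounded independently of $R$. If all $d_{ij}$ equal $\rho$, the required Gram matrix has the quadratic form
\[
\frac{\rho^2}{2}\sum_i\xi_i^2+\Big(R^2-\frac{\rho^2}{2}\Big)\Big(\sum_i\xi_i\Big)^2+\Big(\sum_i\xi_i\Big)\Big(\sum_iw_i\xi_i\Big),
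\]
which is positive definite for large $R$. There are only finitely many such matrices, so they stay positive definite when some $d_{ij}$ are replaced by a number $\rho'$ close enough to $\rho$.

\step{2}{Assuming that the theorem fails, we find a graph $B$ that is forced to use prescribed colors.}

Let $\cF$ be the class of flexible $W$-graphs $\Gamma$ for which $H(\Gamma)$ is thin. By Lemma \ref{lem:turn} with $\partial=\emptyset$, it is closed under disjoint unions. If $H(\Gamma)$ is not $r$-colorable for some $\Gamma\in\cF$, then Lemma \ref{lem:generic} gives the required configuration $Y$. Assume from now on that all these hypergraphs are $r$-colorable.

Given lists $S(g)\subseteq[r]$ for $g\in W$, an \emph{$S$-coloring} of a $W$-graph $\Gamma$ is a coloring in which each vertex $u$ has a color from $S(\pi(u))$ and no edge of $H(\Gamma)$ is monochromatic. Choose $S$ minimal under inclusion such that every member of $\cF$ has an $S$-coloring. For each $g\in W$ and $c\in S(g)$, some member of $\cF$ has no such coloring once $c$ is removed from $S(g)$. Let $B\in\cF$ be the disjoint union of these graphs and of two isolated vertices over each point of $W$. Then
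\begin{equation}\label{eq:forced}
\text{every $S$-coloring of $B$ uses all colors of $S(g)$ on $\pi^{-1}(g)$, for every $g\in W$.}
\end{equation}
We will reach a contradiction by constructing a member of $\cF$ with no $S$-coloring.

\step{3}{We describe the graphs to be constructed and show that their hypergraphs are thin.}

A $W$-graph $P$ is \emph{of tower type} if its vertices are divided into nodes and blocks, and a rooted forest and a family of links are given as in Definition \ref{def:tower}, so that (T2)--(T4) and the following conditions hold.
\begin{itemize}
\item Each block is isomorphic to $B$. It has a designated node as its terminal, and its vertices over one designated point of $W$ are marked.
\item A link meets blocks only in marked vertices, and it has the same terminal as these blocks. The map $\pi$ sends it onto a base tuple, with the foot going to the first point and the terminal to the last.
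\item The edges of $P$ are the edges of the blocks, the pairs contained in links, and the pairs joining a marked vertex to the terminal of its block.
\end{itemize}

\begin{claim}\label{cl:type}
If $P$ is of tower type, then $H(P)$ is thin.
\end{claim}

Every link is an edge of $H(P)$. By Proposition \ref{prop:tower}, it suffices to show conversely that an edge $K$ of $H(P)$ not contained in a block is a link. Adjacent nodes are mapped to an end pair, so by (W2) the clique $K$ contains a vertex $a$ of some block $B_0$. All vertices of $K\cap B_0$ have a neighbor outside $B_0$, so they are marked. Marked vertices of a block are nonadjacent, and hence $K\cap B_0=\{a\}$.

Let $b$ be the terminal of $B_0$. Every vertex of $K\setminus\{a,b\}$ lies in a link through $a$. Fix such a vertex $w$ and such a link $e$, and note that $b\in e$. Suppose that some $w'\in K$ is not in $e$, and let $e'$ be a link containing $a$ and $w'$. Represent $w$ and $w'$ in the incidence graph by themselves or by their blocks. The links $e$ and $e'$ give a path between the representatives through $B_0$, of length $2$, $3$ or $4$. Length $2$ would mean that $w$ and $w'$ are the feet, which are siblings and thus nonadjacent. In the other two cases, the adjacency of $w$ and $w'$ puts their representatives at distance at most $2$. This gives a cycle of length at most $6$, contrary to (T4). So $K=e$, and the claim is proved.

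\step{4}{We set up an induction and build the first picture.}

A \emph{state} is a sequence $Z$ of vertices $z$, each with a point $\pi(z)\in W$, a color $c(z)\in S(\pi(z))$ and a vector $\sigma(z)$ of norm $\|\pi(z)\|$. We require that the pairs $(\pi(z),c(z))$ are distinct, and that the vectors $\sigma(z)$ are linearly independent with mutual distances in $\{\rho,\rho'\}$. Note that $|Z|\leq D$.

\begin{claim}\label{cl:main}
For every state $Z$ there is a $W$-graph $P$ containing $Z$ such that:
\begin{enumerate}[label=(\alph*)]
\item $P$ is of tower type, $Z$ is a path of nodes starting at the root, all other nodes are descendants of all vertices of $Z$, and no link has its foot in $Z$;
\item no $S$-coloring of $P$ gives every $z\in Z$ the color $c(z)$;
\item every nonadjacent pair not contained in $Z$ is loosened by a realization extending $\sigma$, and some realization extending $\sigma$ maps no vertex outside $Z$ into $\spn\sigma(Z)$.
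\end{enumerate}
\end{claim}

For the empty state, Claims \ref{cl:type} and \ref{cl:main} give a member of $\cF$ with no $S$-coloring. It therefore remains to prove Claim \ref{cl:main}. We fix $Z$ and assume the claim for all longer states.

For $g\in W$ put $C(g)=\{c(z):z\in Z,\ \pi(z)=g\}\subseteq S(g)$. There is a point $g\in W$ such that
\begin{equation}\label{eq:g}
\text{each $c\in C(g)$ admits a base tuple $(g,g_{c,2},\dots,g_{c,k})$ with $c\in C(g_{c,j})$ for all $j$.}
\end{equation}
Indeed, otherwise we could give every $g\in W$ a color $c\in C(g)$ for which there is no such tuple. The first point of a monochromatic base tuple, which exists by (W1), would contradict this choice.

Fix such a point $g$. For $c\in C(g)$, let $b_c\in Z$ be the vertex with $\pi(b_c)=g_{c,k}$ and $c(b_c)=c$. Let $\Sigma$ consist of a new vertex $v$ with $\pi(v)=g$, and of new vertices $a_{c,j}$ with $\pi(a_{c,j})=g_{c,j}$, for $c\in C(g)$ and $2\leq j\leq k-1$. On $Z\cup\Sigma$ consider the graph that is the union of the cliques
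\[
e_c=\{v,a_{c,2},\dots,a_{c,k-1},b_c\},\qquad c\in C(g).
\]

We extend $\sigma$ to a realization of this graph. By (W4), choose $\sigma(v)\notin L=\spn\sigma(Z)$ of norm $\|g\|$, at distance $\rho$ from each $\sigma(b_c)$ and at distance $\rho'$ from the other vectors of $\sigma(Z)$. Realize each $e_c$ as an isometric image of its base tuple, and turn it about $\{v,b_c\}$ into new directions. By (W3), every $\sigma(a_{c,j})$ has a nonzero component in the new directions of $e_c$. Also, a combination of $\sigma(a_{c,j})$ and $\sigma(a_{c,j'})$ that lies in $L$ must be a multiple of $\sigma(b_c)$, so it is trivial by (W3). Hence (P1) holds.

The nonadjacent pairs $\{v,z\}$ with $z\in Z$ are loosened, by the choice of $\rho'$. Every other nonadjacent pair not contained in $Z$ has the form $\{a_{c,j},w\}$ with $w\notin e_c$, and neither of its vectors lies in $\spn\{\sigma(v),\sigma(b_c)\}$. Apply Lemma \ref{lem:turn} to these pairs one at a time, with turns small enough to preserve (P1) and the pairs already loosened. Then $\sigma$ loosens all of them.

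For each $c\in S(g)\setminus C(g)$, appending $v$ to $Z$ with $c(v)=c$ gives a longer state. Let $P^c$ be the graph that Claim \ref{cl:main} provides for it. Let $P_0$ be the union of the graph on $Z\cup\Sigma$ and the graphs $P^c$, taken disjoint apart from $Z\cup\{v\}$.

With the classes $V_x=\{x\}$, $x\in\Sigma$, the graph $P_0$ is a picture. To obtain $q_0$, use $\sigma$ on $Z\cup\Sigma$, and on each $P^c$ use the last realization in (c), turned about $Z\cup\{v\}$ into new directions. This proves (P2). For (P3), the pairs in $Z\cup\Sigma$ are loosened by $q_0$. The other pairs inside some $P^c$ are loosened by a realization from (c), extended by $q_0$ outside $P^c$. To the remaining pairs apply Lemma \ref{lem:turn}, with the realization $q_0$, a suitable $K=V(P^c)$ and $\partial=Z\cup\{v\}$.

\step{5}{We amalgamate and verify Claim \ref{cl:main}.}

Starting with $P_0$, go through the vertices $a_{c,j}$ one at a time. At each stage form the amalgam over the current class $I$ of $a_{c,j}$, using the graph $B$ and the vertex $b=b_c$. Take $\cL$ from Theorem \ref{thm:sparse} with $\Lambda=I\times A$, $s=|A|$ and $m=(k-1)D$. Let $P$ be the final graph. By Lemma \ref{lem:amalgam} it is a picture, and this implies (c).

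For (a), regard the vertices in the classes $V_{a_{c,j}}$ not yet treated as one-point blocks. Each of them lies in exactly one link. In $P_0$ the links are the sets $e_c$ and the links of the graphs $P^c$, so (T2)--(T4) hold. In an amalgam, the nodes and links are those of the sheets, and the new blocks have terminal $b_c$. The links meeting the new blocks have copies of $v$ as their feet, and these are siblings. Thus only (T4) needs an argument.

A cycle in the incidence graph that avoids the new blocks lies in a single sheet, so it is long. Each new block is incident with at most one link from each sheet. Hence a cycle through exactly $t\geq1$ new blocks splits into $t$ paths, each joining two distinct new blocks within one sheet, with consecutive paths in different sheets. Distinct sheets meeting a common block belong to distinct lines, because the sets $\eta(I\times\{h\})$, $h\in A$, are disjoint. We obtain a closed walk through $t$ distinct points of $\Lambda^n$ in which consecutive lines of $\cL$ are distinct. Such a walk contains a cycle of $\cL$ of length at most $t$. So $t>(k-1)D$, which proves (T4). Once all classes have been treated, $P$ is of tower type, and (a) follows.

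For (b), suppose that an $S$-coloring of $P$ gives every $z\in Z$ the color $c(z)$. Consider the last amalgamation, made over the class of $a_{c,j}$, say. By \eqref{eq:g} we have $c\in S(g_{c,j})$, so by \eqref{eq:forced} every block $B_\omega$ has a marked vertex $h(\omega)\in A$ of color $c$. By the choice of $\cL$, the map $\omega\mapsto h(\omega)$ has a constant value $h$ on some line $\eta\in\cL$. In the sheet $P_{\eta,h}$, the entire class of $a_{c,j}$ has color $c$.

Repeating this argument inside the sheet, we go back through all amalgamations and reach a copy of $P_0$ in which every $a_{c,j}$ has color $c$. No $e_c$ is monochromatic, so in this copy $v$ has a color $c'\in S(g)\setminus C(g)$. This contradicts property (b) of $P^{c'}$. The proofs of Claim \ref{cl:main} and of the theorem are complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The necessity of $\mu\leq(k-1)/k$ was noted in Section \ref{sec:intro}. A Ramsey configuration is spherical \cite{EGMRSS}, so it has no three collinear points. Theorem \ref{thm:finite} therefore applies for every $r$, and Lemma \ref{lem:union} finishes the proof.
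\end{proof}

\section{Concluding remarks}

The proofs in \cite{RS} pass through a weighted form of condition (ii), in which the $X$-free subset must carry a $\mu$-fraction of an arbitrary nonnegative weight function. This form cannot hold for $\mu=(k-1)/k$, because a $k$-uniform hypergraph with that weighted property is $2$-colorable \cite[Theorem 5.2]{NRS}. Accordingly, Section \ref{sec:towers} relies on counting vertices modulo $k$.

Many links in our construction share a terminal and one further vertex. It would be interesting to know whether such overlaps can be avoided.

\begin{question}
In Theorem \ref{thm:finite}, can $Y$ be chosen so that any two copies of $X$ have at most one point in common?
\end{question}

Finally, R\"odl and Sales also asked for a density theorem for regular polygons. Our method does not address this, and the same problem can be posed in the generality of Theorem \ref{thm:main}.

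\begin{question}
Given a Ramsey configuration $X$ and $\mu>0$, is there a finite configuration $Y$ all of whose subsets of size at least $\mu|Y|$ contain a copy of $X$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BINT} V. Bitonti, F. Illingworth, P. Noohi and J. Tan, \emph{Hypergraphs with the smallest Hall ratio are still hard to colour}, arXiv:2610.20562 (2026).

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, \emph{Euclidean Ramsey theorems. I}, J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{FR} P. Frankl and V. R\"odl, \emph{A partition property of simplices in Euclidean space}, J. Amer. Math. Soc. \textbf{3} (1990), 1--7.

\bibitem{K} I. K\v{r}\'{\i}\v{z}, \emph{Permutation groups in Euclidean Ramsey theory}, Proc. Amer. Math. Soc. \textbf{112} (1991), 899--907.

\bibitem{L} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

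\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{A short proof of the existence of highly chromatic hypergraphs without short cycles}, J. Combin. Theory Ser. B \textbf{27} (1979), 225--227.

\bibitem{NRS} J. Ne\v{s}et\v{r}il, V. R\"odl and M. Sales, \emph{On Pisier type theorems}, Combinatorica (2024), doi:10.1007/s00493-024-00115-1.

\bibitem{OAI} OpenAI, \emph{A classification of finite Euclidean Ramsey configurations}, preprint (2026), \url{github.com/openai/math}.

\bibitem{P} D. P\'alv\"olgyi, \emph{A cyclic non-Ramsey heptagon}, arXiv:2609.23327 (2026).

\bibitem{RRS} C. Reiher, V. R\"odl and M. Sales, \emph{Colouring versus density in integers and Hales--Jewett cubes}, J. London Math. Soc. (2024), arXiv:2311.08556.

\bibitem{R} V. R\"odl, \emph{On Ramsey families of sets}, Graphs Combin. \textbf{6} (1990), 187--195.

\bibitem{RS} V. R\"odl and M. Sales, \emph{Nowhere dense Ramsey sets}, arXiv:2402.17137 (2024).

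\bibitem{S} M. Stehl\'{\i}k, \emph{Connected $\tau$-critical hypergraphs of minimal size}, EuroComb '05, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AE} (2005), doi:10.46298/dmtcs.3397.

\bibitem{Z} A. A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
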